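\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of the weight relations for the mod $p$ kernel of the theta operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf 2020 Mathematics subject classification}: Primary 11F33 $\cdot$ Secondary 11F46\\
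\noindent
{\bf Key words}: Siegel modular forms, Theta operators, Mod $p$ singular forms, Jacobi's theta function, Filtration.

\begin{abstract}
B\"ocherer, Kikuta and Takemori restricted the small weights $k$ of Siegel modular forms which are annihilated mod $p$ by $\Theta^{[j+1]}$ but not by $\Theta^{[j]}$. We give a short proof of their main theorems which uses neither Jacobi forms nor Siegel modular forms of half-integral weight. It yields a single formula, $2k-j=ap+2b(p-1)$ with $a,b\ge 0$, valid in all weights. Examples show that this formula is sharp.
\end{abstract}

\section{Introduction}
If an elliptic modular form is annihilated mod $p$ by Ramanujan's operator $q\frac{d}{dq}$, then $p$ divides its filtration. This is due to Serre \cite{Se} in level one, and to Katz \cite{Kat} in any level prime to $p$.

In degree $n$, B\"ocherer and Nagaoka \cite{BN1,BN3} introduced operators $\Theta^{[1]},\dots,\Theta^{[n]}$ in place of Ramanujan's, and many forms in their mod $p$ kernels are known (see \cite{BKN,Na}). Weissauer \cite{We} described the kernel of $\Theta^{[1]}$ for large $p$, and Yamauchi \cite{Ya} studied degree $2$ by geometric methods. For general $n$ and $j$, B\"ocherer, Kikuta and Takemori \cite{BKT} restricted the weights $k$ in the kernel which are small compared with $p$, and gave conditions for $k$ to be the filtration. They also proved that $2k\equiv r$ mod $p-1$ if $\Theta^{[j]}(F)$ is mod $p$ singular of $p$-rank $r$.

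Their proof for the kernel has several stages. The theta decomposition of a Jacobi form of matrix index gives Siegel modular forms of degree $n-j$ and possibly half-integral weight. The integral extract of \cite{BN2} then gives elliptic modular forms, and one concludes by Katz's theorem and the weight congruences of \cite{BN2,Ich}. The singular case rests on \cite{BK1}. For that case, B\"ocherer and Kikuta \cite{BK3} recently found a simpler and more general argument without theta decomposition. It passes through levels divisible by $p$ and needs a change of level at the end. It does not treat the kernel of $\Theta^{[j]}$.

In this paper, we derive the three main theorems of \cite{BKT} from one identity between series in one variable. Since $p$ is odd, any given Fourier index can be diagonalized while the level stays prime to $p$. After this, summing suitable Fourier coefficients gives an elliptic modular form of weight $k$ and level prime to $p$ which factors as
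\[
 f(\tau)=h(\tau)\,\vartheta(c_1\tau)\cdots\vartheta(c_j\tau),\qquad \vartheta(\tau):=\sum_{y\in\Z}q^{y^2},
\]
where $h$ is congruent to a series in $q^p$. Comparing orders at a supersingular point gives
\[
 2k-j=ap+2b(p-1)\qquad (a,b\in\Z_{\ge0}).
\]
No bound on $k$ and no distinction of parities is needed. In the singular case the same identity applies, with $h$ congruent to a constant. Apart from the basic theory of modular forms, we use only the $q$-expansion principle and Igusa's theorem on the Hasse invariant, both in degree one. What we need of Katz's theorem is proved along the way.

Some of the ingredients come from earlier work. The series $f_m$ of Subsection \ref{SS:f} are variants of the integral extract of \cite{BN2} and of the partial twists in \cite{BK3}. The series $h$ is an extract of a theta component considered in \cite{BKT}, where the vanishing of the minors is used in the same way. The choice of a minimal index in the singular case goes back to Freitag \cite{Frei}, and was used mod $p$ in \cite{BK2,BK3}. The simplification comes from the diagonal index: it lets us obtain the modularity of $h^2$ by a division, and it makes a change of level at $p$ unnecessary.

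%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
Throughout, $p$ is an odd prime, $\nu_p$ is the $p$-adic valuation, and a tilde denotes reduction mod $p$.

\subsection{Siegel modular forms}
Let $\hh_n$ be the Siegel upper half space and $\Gamma^{(n)}(N)$ the principal congruence subgroup of level $N$ in $\mathrm{Sp}_n(\Z)$. Let $\Gamma_1^{(n)}(N)$ be the group of all $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in \mathrm{Sp}_n(\Z)$ with $C\equiv 0_n$ and $A\equiv D\equiv 1_n$ mod $N$. A modular form for $\Gamma_1^{(n)}(N)$ has an expansion
\[
 F(Z)=\sum_{T\in\Lambda_n}a_F(T)q^T,\qquad q^T:=e^{2\pi\ii\tr(TZ)},
\]
where $\Lambda_n$ is the lattice of half-integral symmetric matrices, and $a_F(T)=0$ unless $T\ge0$. We write $M_k^n(N)$ for the module of such forms of integral weight $k$ with all $a_F(T)\in\Zp$. We put $T[U]:={}^tUTU$, and note three standard facts.
\begin{itemize}
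\item[(S1)] Let $\sigma\in\mathrm{Sp}_n(\Q)$ and let $\mu$ be a positive integer such that $\mu\sigma$ is integral. Then $\mu\sigma^{-1}$ is also integral, so $\sigma\Gamma^{(n)}(N\mu^2)\sigma^{-1}\subset\Gamma^{(n)}(N)$. Hence, for $F\in M_k^n(N)$, the function $F|_k\sigma$ is a modular form for $\Gamma^{(n)}(N\mu^2)$.
\item[(S2)] The group $\Gamma_1^{(n)}(N)$ is generated by $\Gamma^{(n)}(N)$ and the integral translations. Hence a modular form for $\Gamma^{(n)}(N)$ whose expansion runs over $\Lambda_n$ is modular for $\Gamma_1^{(n)}(N)$.
\item[(S3)] If $F\in M_k^n(N)$, $V\in\mathrm{SL}_n(\Z)$ and $V\equiv1_n$ mod $N$, then $a_F(T[V])=a_F(T)$.
\end{itemize}
About Jacobi's function $\vartheta$ we need two classical facts: $\vartheta(c\tau)^2\in M_1^1(4c)$ for every positive integer $c$, and $\vartheta$ has no zero in $\hh_1$ (by Jacobi's product formula).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Congruences for modular forms}
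If $F\in M_k^n(N)$ and $\wt F$ is not constant, the \emph{filtration} $\omega_N(F)$ is the least $k'$ such that $F$ is congruent mod $p$ to an element of $M_{k'}^n(N)$.

For the rest of this subsection the degree is one. Fix $M\ge5$ with $p\nmid M$. The modular curve $X=X_1(M)$ over $\overline{\F}_p$ is smooth, projective and connected, and its Hodge bundle $\mathcal L$ has positive degree. The variable $q$ is a formal parameter at the cusp $\infty$, so a rational function on $X$, or a section of $\mathcal L^k$, is determined by its $q$-expansion. We quote the following.
\begin{itemize}
\item[(E1)] For $f\in M_k^1(M)$, the series $\wt f$ is the $q$-expansion of a global section of $\mathcal L^k$, which we also call $\wt f$. For the discriminant $\Delta$, this section vanishes only at the cusps. (See \cite[\S12.3]{DI} and \cite[\S2]{Gr}.)
\item[(E2)] The Hasse invariant $H$ is a section of $\mathcal L^{p-1}$ with $q$-expansion $1$. Its zeros, the supersingular points, are not cusps, and by Igusa's theorem they are simple. (See \cite[\S12.4]{KM}.)
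\end{itemize}
Note that $H$ has at least one zero, since $\deg\mathcal L>0$. For $g\in M_l^1(M)$ with $\wt g\ne0$, we put
\[
 u_g:=\wt g^{\,p-1}/H^{l},\qquad w(g):=\max\{-\ord_\xi u_g \mid \xi\in X,\ H(\xi)=0\}.
\]
The rational function $u_g$ has $q$-expansion $\wt g^{\,p-1}$. Therefore $w(g)$ depends only on $M$ and the series $\wt g$, and not on $l$. Statements (1) and (2) below are a form of Katz's theorem \cite{Kat}.

\begin{Prop}\label{Prop:w}
Let $g\in M_l^1(M)$ with $\wt g\neq0$.

(1) We have $w(g)=0$ if the series $\wt g$ is constant, and $w(g)>0$ otherwise.

(2) If $\wt g\in\F_p[\![q^p]\!]$, then $p\mid w(g)$.

(3) Let $P=\prod_{i=1}^s\vartheta(c_i\tau)$, where $s\ge0$ and $4c_i\mid M$ for all $i$. If $f\in M_k^1(M)$ satisfies $f^2\equiv gP^2$ mod $p$, then there is an integer $b\ge0$ with
\[
 2k-s=w(g)+2b(p-1).
\]
\end{Prop}

\begin{proof}
(1) If $\wt g$ is constant, then $u_g=1$. Otherwise $u_g$ is not constant, so it has a pole, and this pole must be a zero of $H$.

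(2) The $q$-expansion shows that $du_g=0$. Hence $u_g$ is a $p$-th power in the function field of $X$.

(3) The form $P^2\in M_s^1(M)$ has constant term $1$ and no zero in $\hh_1$. Thus $\Delta^e/P^2\in M^1_{12e-s}(M)$ for large $e$, and by (E1) the section $\wt{P^2}$ vanishes only at cusps. The $q$-expansions show that $u_f^2=u_gu_{P^2}$. At a zero $\xi$ of $H$, which is simple, this gives
\[
 2k-2(p-1)\ord_\xi\wt f=-\ord_\xi u_g+s .
\]
Choose $\xi$ with $-\ord_\xi u_g=w(g)$, and put $b:=\ord_\xi\wt f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Theta operators and their properties}
Let $T^{[j]}$ be the matrix of all $j\times j$ minors of $T$, with $T^{[0]}:=1$. For $F\in M_k^n(N)$ and $0\le j\le n$, one defines
\[
 \Theta^{[j]}(F):=\sum_T T^{[j]}a_F(T)q^T .
\]
The support of this series mod $p$ is
\[
 \cS_j(F):=\{T\in\Lambda_n\mid a_F(T)\not\equiv0 \bmod p,\ \rank\wt T\ge j\}.
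\]
Thus $\Theta^{[j]}(F)\equiv0$ mod $p$ means that $\cS_j(F)$ is empty. We call $\Theta^{[j]}(F)$ \emph{mod $p$ singular of $p$-rank $r$} if $\cS_j(F)$ is not empty, $r$ is the largest rank over $\Q$ of its elements, and $r<n$.

\begin{Lem}\label{Lem:diag}
Let $F\in M_k^n(N)$ and $T_0\in\Lambda_n$. There is an integral matrix $U$ with $p\nmid\det U$ such that $T_0[U]$ is diagonal. For any such $U$ we have
\[
 F^U:=\sum_Ta_F(T)q^{T[U]}\in M_k^n(N(\det U)^2).
\]
\end{Lem}

\begin{proof}
If $T_0\ne0$, take $v\in\Zp^n$ with $\nu_p(T_0[v])$ minimal. Since $2$ is a unit, polarization shows that $T_0[v]$ divides ${}^tvT_0v'$ for all $v'\in\Zp^n$, so $\Zp v$ splits off orthogonally. By induction $T_0$ is diagonalizable over $\Zp$, and we clear denominators. As $F^U(Z)=F(UZ\,{}^tU)$, the second claim follows from (S1) and (S2).
\end{proof}

Since $U\in\mathrm{GL}_n(\Zp)$, the map $T\mapsto T[U]$ preserves the ideal of $\Zp$ generated by the minors of each size. In particular it preserves $\rank T$ and $\rank\wt T$, and it maps $\cS_j(F)$ onto $\cS_j(F^U)$ for every $j$. Permuting the columns of $U$ puts the diagonal entries of $T_0[U]$ in any order we like.

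%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Elliptic modular forms attached to a diagonal index}\label{SS:f}
We number rows and columns by $0,\dots,n-1$. Fix $F\in M_k^n(N)$ and $T_0=\diag(d_0,\dots,d_{n-1})$ with integers $d_i\ge0$. Let $R:=\diag(d_1,\dots,d_{n-1})$. For integers $t\ge 0$ and $x\in\Z^{n-1}$ we put
\[
 T(t,x):=\begin{pmatrix}t&{}^tx/2\\ x/2&R\end{pmatrix},\qquad c(t,x):=a_F(T(t,x)).
\]
By semi-definiteness,
\begin{equation}\label{Eq:bound}
 c(t,x)\ne0\quad\Longrightarrow\quad x_i^2\le4td_i\quad(1\le i\le n-1).
\end{equation}
For a tuple $m=(m_1,\dots,m_{n-1})$ of non-negative integers we define
\[
 f_m(\tau):=\sum_{t\ge0}\ \sum_{x\in m_1\Z\times\cdots\times m_{n-1}\Z}c(t,x)\,q^t\ \in\Zp[\![q]\!].
\]
Here $m_i=0$ imposes $x_i=0$, and $f_m=F$ if $n=1$. Up to a nonzero constant factor, $f_m$ is a subseries of $F(\diag(\tau,\ii,\dots,\ii))$. Hence it converges absolutely and is holomorphic on $\hh_1$.

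\begin{Lem}\label{Lem:f}
(1) If $\mu:=m_1\cdots m_{n-1}\neq0$, then $f_m\in M_k^1(N\mu^2)$.

(2) Suppose that $m_i=0$ and $d_i>0$ for some $i$, and let $\ell$ be a positive multiple of $N$. Let $m'$ be obtained from $m$ by replacing $m_i$ with $2\ell d_i$. Then
\[
 f_{m'}(\tau)=f_m(\tau)\,\vartheta(\ell^2d_i\tau).
\]
\end{Lem}

\begin{proof}
(1) We may assume $n\ge2$. Let $G$ be the subseries of $F$ over those $T$ whose entries satisfy $m_i\mid 2t_{0i}$ for all $i\ge1$. It is the average of the translates $F(Z+S)$, where $s_{0i}=s_{i0}$ runs over $m_i^{-1}\Z/\Z$ for $i\ge1$ and the other entries of $S$ are zero. Hence $G\in M_k^n(N\mu^2)$ by (S1) and (S2). The function $f_m(\tau)$ is the coefficient of $e^{2\pi\ii\tr(RW)}$ in $G(\diag(\tau,W))$, where $W\in\hh_{n-1}$.

Embed $\mathrm{SL}_2(\Z)$ in $\mathrm{Sp}_n(\Z)$ in the usual way, so that $\gamma$ sends $\diag(\tau,W)$ to $\diag(\gamma\tau,W)$ with the same factor of automorphy. Then $f_m|_k\gamma$ is the corresponding coefficient of $G|_k\gamma$. So it equals $f_m$ when $\gamma\in\Gamma_1^{(1)}(N\mu^2)$. For arbitrary $\gamma$ it contains no negative powers of $q$, because $G|_k\gamma$ is a Siegel modular form.

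(2) Let $x_i=0$ and $y\in\Z$, and let $\mathbf e_i$ be the $i$-th unit vector. In $T(t,x)$, add $\ell y$ times column $i$ to column $0$, and do the same with the rows. By (S3),
\[
 c(t+\ell^2d_iy^2,\ x+2\ell d_iy\,\mathbf e_i)=c(t,x).
\]
This operation is invertible, so each nonzero term of $f_{m'}$ arises from exactly one term of $f_m$ and one $y$. Summing over these gives the formula.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results and their proofs}
\subsection{Main results}
In this section $n$, $k$ and $N$ are positive integers with $p\nmid N$. Our first result concerns the mod $p$ kernel.

\begin{Thm}\label{Thm:ker}
Let $0\le j<n$, and let $F\in M_k^n(N)$ be non-constant mod $p$. Suppose that
\[
 \Theta^{[j+1]}(F)\equiv0 \bmod p,\qquad \Theta^{[j]}(F)\not\equiv0\bmod p .
\]
Then there are integers $a,b\ge0$, with $a>0$ if $j=0$, such that
\begin{equation}\label{Eq:main}
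 2k-j=ap+2b(p-1).
\end{equation}
Moreover, one can use the same $a$ for all forms of level $N$, of any weight, which are congruent to $F$ mod $p$.
\end{Thm}

\begin{Cor}\label{Cor}
Let $F$ be as in Theorem \ref{Thm:ker}, and put $\kappa:=k-j/2$.

(1) The following implications hold.
\begin{itemize}
\item If $j$ is odd and $2k-j<3p-2$, then $2k-j=p$.
\item If $j$ is even, $\kappa$ is odd and $\kappa<2p-1$, then $\kappa=p$.
\item If $j$ is even, $\kappa$ is even and $\kappa<3p-1$, then either $\kappa=2p$, or $j>0$ and $\kappa\equiv0$ mod $p-1$.
\end{itemize}

(2) We have $k=\omega_N(F)$ provided that $p\mid(2k-j)$ and
\[
\begin{cases}
 k<p^2 &(j=0),\\
 2k-j<2p^2-p &(j\ \text{odd}),\\
 \kappa<p^2-p &(j>0\ \text{even}).
\end{cases}
\]
\end{Cor}

\begin{Rem}
For $j=0$, the corollary contains \cite[Theorem 3.1 (1), (2)]{BKT}, where the bound in (2) is $k<p^2-p+1$. For $j\ge1$, the form $F$ is automatically non-constant mod $p$, and the corollary contains \cite[Theorem 3.5]{BKT}. The bounds there for odd $j$ are $2k-j<2p-1$ in (1) and $2k-j<p^2-p+1$ in (2). All other bounds are the same as ours.
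\end{Rem}

Our second result concerns mod $p$ singular forms.

\begin{Thm}\label{Thm:sing}
Let $F\in M_k^n(N)$, and let $j\ge0$ be such that $\Theta^{[j]}(F)$ is mod $p$ singular of $p$-rank $r$. Then there are integers $e_1,\dots,e_r,b\ge0$ with
\[
 2k=p^{e_1}+\cdots+p^{e_r}+2b(p-1).
\]
In particular $2k\equiv r$ mod $p-1$.
\end{Thm}

\begin{Rem}
(1) The last congruence is \cite[Theorem 3.3]{BKT}, and for $j=1$ it is \cite[Theorem 3.1 (3)]{BKT}. We do not treat its extensions to levels divisible by $p$, to congruences mod $p^m$, or to general vector valued forms; for these see \cite{BK1,BK3}.

(2) In the proof, the $p^{e_i}$ are the nonzero elementary divisors over $\Zp$ of a minimal index. Half the sum of the elementary divisors also occurs as a weight in Skoruppa's theorem \cite{Sk} on theta series of $p$-power level.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem \ref{Thm:ker}}
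Choose $T_0\ne0$ in $\cS_j(F)$. By Lemma \ref{Lem:diag}, after replacing $F$ with $F^U$ and $N$ with $N(\det U)^2$, we may assume that
\[
 T_0=\diag(d_0,\dots,d_{n-1}),\qquad p\nmid d_1\cdots d_j,\qquad d_0>0\ \text{ if } j=0 .
\]
Take a positive integer $L$ prime to $p$ with $L^2>4d_0d_i$ for all $i$, and put
\[
 h:=f_{(0,\dots,0,L,\dots,L)}\qquad(j\text{ zeros}).
\]
By \eqref{Eq:bound}, the coefficient of $q^{d_0}$ in $h$ is $a_F(T_0)$. Hence $\wt h\ne0$, and $\wt h$ is not constant if $j=0$. When $x_1=\dots=x_j=0$, the upper left minor of $T(t,x)$ of size $j+1$ is $td_1\cdots d_j$. Since $\Theta^{[j+1]}(F)\equiv0$ mod $p$, it follows that
\[
 \wt h\in\F_p[\![q^p]\!].
\]

Let $\ell$ be any positive multiple of $N$, and put $P_\ell:=\prod_{i=1}^j\vartheta(\ell^2d_i\tau)$. By Lemma \ref{Lem:f},
\begin{equation}\label{Eq:fac}
 \phi_\ell:=hP_\ell=f_{(2\ell d_1,\dots,2\ell d_j,L,\dots,L)}
\end{equation}
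is a modular form of weight $k$. For $\ell=N$ its level is prime to $p$. Let $M\ge5$ be prime to $p$, and divisible by this level and by $4N^2d_1,\dots,4N^2d_j$.

We claim that $h^2\in M^1_{2k-j}(M)$. The function $h^2=\phi_N^2/P_N^2$ is a quotient of modular forms for $\Gamma_1^{(1)}(M)$ of weights $2k$ and $j$, and it is holomorphic on $\hh_1$ and at $\infty$. It remains to exclude a pole at a cusp $\rho\in\Q$. For this we use \eqref{Eq:fac} with an $\ell$ such that $\ell\rho\in\Z$. Then $P_\ell(\rho+\ii y)=P_\ell(\ii y)\ge1$ for $y>0$, so
\[
 |h(\rho+\ii y)|\le|\phi_\ell(\rho+\ii y)|=O(y^{-k})\qquad(y\to0).
\]
A pole at $\rho$ would force exponential growth in $1/y$. This proves the claim.

Now Proposition \ref{Prop:w} (3), with $f=\phi_N$, $g=h^2$ and $P=P_N$, gives
\[
 2k-j=w(h^2)+2b(p-1),\qquad b\ge0 .
\]
By (1) and (2) of the same proposition, $w(h^2)=ap$ with $a\ge0$, and $a>0$ if $j=0$. Finally, the same $T_0$, $U$, $L$ and $M$ serve for every form of the original level which is congruent to $F$. They give the same $\wt h$, and hence the same $a$.
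\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Corollary \ref{Cor}}
We write \eqref{Eq:main} as $\kappa=ap/2+b(p-1)$.

(1) In the three cases, $a$ lies in $1+2\Z$, $2+4\Z$ and $4\Z$ respectively. The least positive values are $a_0=1,2,4$, and in each case the hypothesis reads $\kappa<a_0p/2+(p-1)$. So if $a>0$, then $a=a_0$ and $b=0$. The value $a=0$ can occur only in the third case with $j>0$, and then $p-1$ divides $\kappa$.

(2) From $p\mid(2k-j)$ we get $p\mid b$. Since $a\equiv j$ mod $2$, we have $a\ge a_1$, where $a_1=2,1,0$ in the three cases. The hypothesis reads $\kappa<a_1p/2+p(p-1)$, and therefore $b=0$. The last assertion of Theorem \ref{Thm:ker} now gives $2\omega_N(F)-j\ge ap=2k-j$. Hence $\omega_N(F)=k$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem \ref{Thm:sing}}
Let $\nu_p(T^{[r]})$ denote the least valuation of an $r\times r$ minor of $T$. Among the elements of $\cS_j(F)$ of rank $r$, choose $T_0$ with $\nu_p(T_0^{[r]})$ minimal. By Lemma \ref{Lem:diag} we may assume that
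\[
 T_0=\diag(0,d_1,\dots,d_r,0,\dots,0),\qquad d_i=p^{e_i}v_i>0,\quad p\nmid v_i .
\]
Suppose that $c(t,x)\not\equiv0$ mod $p$. By \eqref{Eq:bound}, $x_i=0$ for $i>r$. The matrix $T(t,x)$ contains the block $R$, and $\rank\wt R=\rank\wt T_0\ge j$. Hence $T(t,x)$ lies in $\cS_j(F)$ and has rank exactly $r$. This has two consequences.
\begin{itemize}
\item[(a)] If $x=0$, then $t=0$. Thus $f_{(0,\dots,0,1,\dots,1)}\equiv a_F(T_0)$ mod $p$, where the tuple has $r$ zeros.
\item[(b)] For $1\le i\le r$, the minor of $T(t,x)$ with rows $1,\dots,r$ and columns $0,\dots,r$ except $i$ equals $\pm d_1\cdots d_r\cdot x_i/(2d_i)$. The minimality of $T_0$ gives $p^{e_i}\mid x_i$. Thus $2Nv_i\mid x_i$ if and only if $2Nd_i\mid x_i$.
\end{itemize}
By Lemma \ref{Lem:f} (1), $f:=f_{(2Nv_1,\dots,2Nv_r,1,\dots,1)}$ is a modular form of weight $k$ and level prime to $p$. Using (b), and then Lemma \ref{Lem:f} (2) with (a), we obtain
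\begin{align*}
 f\equiv f_{(2Nd_1,\dots,2Nd_r,1,\dots,1)}
 &\equiv a_F(T_0)\prod_{i=1}^r\vartheta(N^2d_i\tau)\\
 &\equiv a_F(T_0)\prod_{i=1}^r\vartheta(N^2v_i\tau)^{p^{e_i}} \bmod p .
\end{align*}
Let $M\ge5$ be prime to $p$, and divisible by the level of $f$ and by all $4N^2v_i$. We apply Proposition \ref{Prop:w} (3) with the constant $g=a_F(T_0)^2$ and $s=p^{e_1}+\dots+p^{e_r}$. Since $w(g)=0$, the theorem follows.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\subsection{By theta series}
We show that for $p\ge n+3$ every weight allowed by Theorem \ref{Thm:ker} occurs in level $4$. For such $p$ there is a form $E\in M_{p-1}^n(1)$ with $E\equiv1$ mod $p$, by \cite{BN1}. The square of $\vartheta_n(Z):=\sum_{y\in\Z^n}q^{y\,{}^ty}$ lies in $M_1^n(4)$. Take $0\le j<n$ and $a,b\ge0$ with $a+j$ even and positive, and put
\[
 F:=\vartheta_n^{\,j+ap}E^b\equiv\vartheta_n(Z)^j\,\vartheta_n(pZ)^a \bmod p .
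\]
This form is non-constant mod $p$, and its weight satisfies \eqref{Eq:main}. Every element of $\cS_0(F)$ is congruent mod $p$ to a sum of $j$ matrices of rank at most one, so $\Theta^{[j+1]}(F)\equiv0$ mod $p$. The coefficient at $\diag(1_j,0_{n-j})$ is congruent to $2^jj!$, so $\Theta^{[j]}(F)\not\equiv0$ mod $p$.

The choices $(a,b)=(a_0,1)$ and $(a_1,p)$, with $a_0$ and $a_1$ as in the proof of Corollary \ref{Cor}, show that none of the bounds in that corollary can be improved in level $4$ for these primes.

\subsection{Examples of degree $2$ and level $1$}
The computations in \cite[Subsection 5.4]{BKT} produce forms of degree $2$ in the mod $p$ kernel of $\Theta^{[2]}$ whose filtration $k$ satisfies $p\nmid k(2k-1)$. For $p=7,11,13$, the least such filtrations listed there are $24,60,84$, that is, $k=(p^2-1)/2$. They agree with Theorem \ref{Thm:ker}, which for this weight leaves exactly one possibility: $j=1$ and $(a,b)=(p-2,1)$.

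%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
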